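# Certifying the dissipation of hidden cycles: Exact entropy bounds from transition-based waiting time distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waiting times between observed transitions of a Markov network bound its entropy production from below. Estimators based on the irreversibility of these data miss part of the dissipation once a driven cycle avoids the observed states. Fitting a model does not repair this loss by itself, because a larger network may produce the same data at a lower cost. We give a graph criterion, called separation, that excludes this possibility. It is met by ladders of any length with two observed links, by strips of width $w$ with $w$ observed links, and by arbitrary hidden graphs with one visible reporter per state. Suppose that a separated model fits the data and that its hidden affinities lie below a positive threshold. We prove that every network with the same waiting time distributions, of any size and topology, then dissipates at least as much as the model, provided that its escape rates obey a given upper bound. The resulting estimator is stable under misfit and exact for these models. Without a bound on the rates, the result holds up to a relative error that vanishes with the hidden affinities. In a six-state example, the irreversibility estimators recover less than 4% of the entropy production in linear response, whereas the new bounds recover all of it.

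## I. Introduction

Stochastic thermodynamics assigns a mean entropy production to a Markov network, but experiments rarely resolve the whole network. Thermodynamic inference therefore seeks lower bounds that use only accessible data and hold whatever is hidden [1]. Examples are the thermodynamic uncertainty relation [2], the informed partial entropy production [3,4] and estimators based on semi-Markov descriptions [5].

For an observer who detects transitions along a few links, van der Meer, Ertel and Seifert [6] and Harunari *et al.* [7] built an estimator $\sigma_{\rm WTD}$ from waiting time distributions. It is exact if the unobserved part of the network satisfies detailed balance [6]. Gu [8] recently extracted from the same data the statistics of excursions between the end points of the observed links and obtained a larger estimator $\sigma_{\rm ERW}$. Both quantities measure the irreversibility of a coarse-grained trajectory. Both fall short of the true value if a driven cycle contains at most one of these end points.

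A second line of work minimizes the entropy production over all networks that reproduce the data [9–11]. This bound is optimal by construction but hard to evaluate. Ehrich [10] computes it when the number of hidden states is known. Aznagulov [12] proves a lower bound that is uniform in this number but not tight in general. He also gives an example in which extra hidden states reduce the dissipation below that of the network generating the data. The entropy production of a fitted model is thus in general not a lower bound, even for a perfect fit.

Here we identify models for which it is one. This extends the exactness criterion of Ref. [6] from vanishing hidden affinities to a finite range of them, for networks with arbitrarily many hidden cycles. We use two known tools: the inference of path lengths from short waiting times [6,13], and zero forcing, which reconstructs a network of known graph from boundary data [14,15]. The new step is a comparison of the reconstructed model with all networks of unknown graph and size. Its logic resembles the self-testing of quantum devices [16].

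Section II contains the setup and a summary of the results, and Sec. III a simple example. Section IV introduces separated networks. The entropy bounds are stated in Sec. V and interpreted in Sec. VI, and Sec. VII concludes. The proofs are in the appendices.

## II. Setup and key qualitative results

We consider a finite connected Markov network with rates $k_{ij}$, where $k_{ij}>0$ if and only if $k_{ji}>0$. Its stationary distribution is $p$, and its mean entropy production rate is

$$\sigma=\sum_{i\ne j}p_ik_{ij}\ln\frac{k_{ij}}{k_{ji}}. \tag{1}$$

Some links are observed in both directions. The data are the densities $\psi_{I\to J}(t)$ for the next observed transition to be $J$, a time $t$ after $I$. With $n_I$ the frequency of $I$ and $\tilde I$ its reverse, the estimator of Refs. [6,7] reads

$$\sigma_{\rm WTD}=\sum_{I,J}n_I\int_0^\infty dt\,\psi_{I\to J}(t)\ln\frac{\psi_{I\to J}(t)}{\psi_{\tilde J\to\tilde I}(t)} . \tag{2}$$

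The end points of the observed links form the set $B$ of *visible* states. All other states are *interior*. Deleting the observed links leaves the *hidden subnetwork*. We assume that it is connected, which can be read off the data, and write $d(i,j)$ for its graph distance.

The generator $L$ of the hidden subnetwork has entries $L_{ij}=k_{ij}$ on hidden links and vanishing row sums. Its stationary distribution is $\pi$, and its time reverse is $\tilde L_{ij}=\pi_jL_{ji}/\pi_i$. Following Refs. [3,4], we split $\sigma=\sigma_0+\Delta$ with

$$\sigma_0=\sum_{(ab)\ \rm observed}p_ak_{ab}\ln\frac{\pi_ak_{ab}}{\pi_bk_{ba}},\qquad \Delta=\sum_{i\ne j}p_i\,h(L_{ij},\tilde L_{ij}), \tag{3}$$

where $h(u,v)=u\ln(u/v)-u+v\ge0$ and $h(0,0)=0$. The informed partial entropy production $\sigma_0$ is fixed by the data (Appendix A). The remainder $\Delta$ is caused by driven hidden cycles.

A *model* is a second, known network with $N$ states and the same observed links. We write $K$ and $\tilde K$ for its hidden generator and the time reverse, and mark its other quantities by a bar. The largest absolute affinity of a cycle in its hidden subnetwork is $\mathcal A$. A network is *compatible* with the model if the two have the same $\psi_{I\to J}(t)$.

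For models that are separated in the sense of Sec. IV, we obtain three results.

1. At arbitrary driving, the model is the only compatible network with at most $N$ states.
2. If $\mathcal A$ is below a positive threshold, the model has the least entropy production among all compatible networks whose escape rates obey a given bound. Their size is unrestricted, and the driving through the observed links need not be weak.
3. Among all compatible networks, with no bound on size or rates, the least $\Delta$ equals $\bar\Delta$ up to a relative error that vanishes as $\mathcal A\to0$.

## III. Hidden triangle as paradigm

Let three interior states form a ring with clockwise rate $k(1+\epsilon)$ and counterclockwise rate $k(1-\epsilon)$. Each ring state $x$ is linked to its own visible state $b_x$. The links $b_1b_2$ and $b_2b_3$ are observed, and all rates outside the ring equal one. The stationary distribution is uniform, so

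$$\sigma=\Delta=k\epsilon\ln\frac{1+\epsilon}{1-\epsilon}. \tag{4}$$

Since the observed currents vanish, $\sigma_0$ and the uncertainty relation both give zero.

The estimator $\sigma_{\rm ERW}\ge\sigma_{\rm WTD}$ compares the flux of excursions of duration $t$ between two visible states with that of the reversed excursions [8]. Here, the flux from $b_x$ to $b_{x\pm1}$ is $e^{-t}g_\pm(t)/6$ with

$$g_\pm(t)=\tfrac13\left[1+2e^{-3kt}\cos\left(\sqrt3k\epsilon t\mp\tfrac{2\pi}3\right)\right].$$

Hence $\sigma_{\rm ERW}=\frac12\int_0^\infty dt\,e^{-t}(g_+-g_-)\ln(g_+/g_-)$. For $|\epsilon|\le1/2$, both $g_\pm$ exceed a fixed multiple of $\min(t,1)$, and $|g_+-g_-|\le2k|\epsilon|te^{-3kt}$. Dominated convergence gives

$$\lim_{\epsilon\to0}\frac{\sigma_{\rm ERW}}{\sigma}=3k\int_0^\infty\frac{t^2e^{-(1+6k)t}}{1-e^{-3kt}}\,dt=\sum_{m\ge2}\frac{6k}{(1+3km)^3}\le\frac4{(2+9k)^2}, \tag{5}$$

where the last step bounds the convex summand by an integral from $m=3/2$. For $k=1$, both estimators recover at most $4/121$ of the dissipation in this limit. For a fast ring, the fraction tends to zero.

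The rates $k(1\pm\epsilon)$ can nevertheless be read off $g_\pm$. What remains to be shown is that no larger network produces the same data more cheaply.

## IV. Separated networks

### A. Criterion

In this section, neighbors and distances $\bar d$ refer to the hidden subnetwork of the model. A *range* is a vector $r=(r_b)_{b\in B}$ of integers, and $r-1$ denotes the range with all entries lowered by one. The set $R(r)$ of *reached* states is empty if all entries are negative. Otherwise it is defined recursively.

1. Start with $R(r-1)$ and all visible states $b$ with $r_b\ge0$.
2. Whenever a state of $R(r-1)$ has exactly one neighbor outside the current set, add this neighbor.

This is the zero forcing rule of Refs. [14,15] with a time limit for each visible state.

Two ranges $r,r'$ are *disjoint* if

$$r_a+r'_b<\bar d(a,b)\qquad\text{whenever } r_a\ge0\text{ and } r'_b\ge0 . \tag{6}$$

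A model with at least two interior states is **separated** if, for any two interior states $x\ne y$, there are disjoint ranges $r^{xy}$ and $r^{yx}$ with $x\in R(r^{xy})$ and $y\in R(r^{yx})$. The criterion involves only the graph and the observed links.

### B. Examples

*Reporter networks.* Take any connected graph of $n\ge2$ interior states and attach one visible state $b_x$ to each of them. Join the visible states by observed links, of which $\lceil n/2\rceil$ suffice. The range with $r_{b_x}=1$ and all other entries negative reaches $x$. Since $\bar d(b_x,b_y)\ge3$, the model is separated. It can have $(n-1)(n-2)/2$ independent cycles that contain no visible state. Section III is the case $n=3$.

*Strips.* Number the states $1,\dots,N$, with $N\ge2w+2$. Let all pairs with $|x-y|=w$ be hidden links. Pairs with $|x-y|<w$ may be hidden links too, in any pattern that makes the hidden subnetwork connected. Close the strip by the $w$ observed links $(N-w+a,\,a)$, $a=1,\dots,w$. Appendix B shows that these models are separated.

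For $w=1$, this is the unicyclic network of Ref. [6]. The case $w=2$ includes ladders of any length. General $w$ includes a motor with $w$ internal states and position-dependent rates on a periodic track, observed with state resolution at one position.

### C. Inference of rates and topology

The data determine all rates of a separated model by an explicit recursion (Appendix B). The graph need not be assumed in advance: *every compatible network with at most $N$ states equals the model up to a relabeling of the interior states*. This holds for arbitrary rates and affinities and is proven in Appendix C 6. In particular, $\bar\sigma$, $\bar\Delta$ and $\mathcal A$ are functions of the data.

## V. Entropy estimator

Fix a separated graph and numbers $0<\kappa<\Lambda$. We consider models on this graph whose rates are at least $\kappa$ and whose escape rates are at most $\Lambda$. The constants $C$ and $\mathcal A_*>0$ below depend only on the graph, $\kappa$ and $\Lambda$. They do not depend on the unknown network.

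### A. Networks with bounded rates

Our main result is the following. *If $\mathcal A\le\mathcal A_*$, every compatible network with escape rates at most $\Lambda$ satisfies*

$$\sigma\ge\bar\sigma . \tag{7}$$

*Moreover, there is a map $\ell$ from its states to those of the model such that*

$$\sum_i\pi_i\sum_{y\ne\ell(i)}\Big(\sum_{j:\,\ell(j)=y}L_{ij}-K_{\ell(i)y}\Big)^2\le C\,(\sigma-\bar\sigma). \tag{8}$$

The model is itself compatible, so Eq. (7) cannot be improved. By Eq. (8), a network attains it only if it can be lumped exactly onto the model.

The bound survives an imperfect fit. The data determine the distances $d(a,b)$ between visible states and the quantities

$$p_b,\qquad \mu^{(m)}_{ab}=\pi_a(L^m)_{ab},\qquad q_b=\frac1{\pi_b}\sum_{a:\,(ab)\ \rm observed}(p_bk_{ba}-p_ak_{ab}). \tag{9}$$

Let the misfit $\eta$ be the largest deviation of these quantities from their model values, for $a,b\in B$ and $0\le m\le2N$, in time units with $\Lambda=1$. *If $\mathcal A\le\mathcal A_*$, every network with escape rates at most $\Lambda$ and $d(a,b)\ge\bar d(a,b)$ on $B$ satisfies*

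$$\Delta\ge\bar\Delta-C\mathcal A\,\eta . \tag{10}$$

Equations (7), (8) and (10) are proven in Appendix C. They lead to the estimator

$$\sigma_{\rm cert}=\max\Big\{\sigma_{\rm ERW},\ \sigma_0+\sup_{\rm models}\big(\bar\Delta-C\mathcal A\eta\big)\Big\}, \tag{11}$$

where the supremum runs over the separated models to which Eq. (10) applies, each with its own constants. For all networks with escape rates at most $\Lambda$,

$$\sigma_{\rm WTD}\le\sigma_{\rm ERW}\le\sigma_{\rm cert}\le\sigma . \tag{12}$$

The last inequality is an equality if the network is itself separated and $\mathcal A\le\mathcal A_*$.

### B. Networks with arbitrary rates

The bound on the escape rates is an assumption that Refs. [6–8] do not need. It can be dropped at the price of a higher-order error. *Every compatible network satisfies*

$$\sigma\ge\sigma_0+\big(1-C\mathcal A^{\gamma}\big)\bar\Delta,\qquad\gamma=\frac1{8N+8}. \tag{13}$$

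Here $\kappa$ and $\Lambda$ constrain only the model. The proof is in Appendix D. Since $\bar\Delta$ is of order $\mathcal A^2$, Eq. (13) recovers the entire leading contribution of the hidden cycles under the assumptions of Ref. [6].

### C. Comparison to existing methods

Suppose that a cycle of nonzero affinity contains at most one visible state. Excursions with equal end points and duration can then traverse it in either direction and produce different amounts of entropy. The log-sum inequality behind $\sigma_{\rm ERW}$ is therefore strict. For a separated network with such a cycle and $\mathcal A\le\mathcal A_*$,

$$\sigma_{\rm WTD}\le\sigma_{\rm ERW}<\sigma_{\rm cert}=\sigma . \tag{14}$$

For a ladder in which all $n$ plaquettes are driven, the first two estimators need of order $n$ observed links to be exact. Equations (7) and (13) need two. For the triangle, Eq. (13) replaces the fraction in Eq. (5) by one.

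## VI. Forward and backward perspective

Both bounds have the same origin. Forcing expresses the indicator of each model state through probabilities of arriving at visible states. The same expression defines a function on the unknown network. Different expressions for one state need not agree there, and their difference is a function that the data do not show.

Separation makes these differences the only obstruction to lumping. Distances between visible states are measurable, so expressions with disjoint ranges have disjoint supports in every compatible network.

The data also force the differences for the forward dynamics to be orthogonal to those for the time-reversed dynamics. Under detailed balance, the two kinds coincide and must vanish. With bounded rates, differences of size $\delta$ cost dissipation of order $\delta^2$. They change the lumped fluxes only at order $\delta^2$, which saves at most of order $\mathcal A\delta^2$. For small $\mathcal A$, the cost exceeds the saving.

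## VII. Conclusion

### A. Summary and discussion

For separated networks with weakly driven hidden cycles, the entropy production of a fitted model is a rigorous lower bound, whatever the size and topology of the true network. The bound is exact under a cap on the escape rates and asymptotically exact without one.

Some topological condition is necessary. The invisible cycle in Appendix E of Ref. [6] is compatible with a unicyclic network, so none of its contribution $\Delta$ can be certified.

We prove that $\mathcal A_*$ is positive but do not determine its best value. The value from the proof decreases rapidly with $N$ and $\Lambda/\kappa$, and the exponent $\gamma$ is not optimized. The quantities in Eq. (9) include high derivatives of the data, so long strips require precise measurements.

### B. Perspectives

It remains open how large $\mathcal A_*$ is for small networks, and for which graphs Eq. (7) holds without a rate bound. A necessary and sufficient graph criterion would show where detectors are best placed. In particular, all our examples with hidden cycles use at least two observed links, and we do not know whether one can suffice.

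## Appendix A: Observable quantities and elementary estimates

We write $e_i$ for the indicator of state $i$, $\langle f,g\rangle=\sum_i\pi_if_ig_i$ and $\|f\|^2=\langle f,f\rangle$. On the model, $\bar\pi$ replaces $\pi$. The adjoint of $L$ is $\tilde L$.

From here on, $\Lambda=1$. All constants, including those in $O(\cdot)$, depend only on the model graph and $\kappa$. By compactness, $\bar\pi$, $\bar p$ and the nonzero rates of $\tilde K$ are bounded away from zero.

### 1. Quantities fixed by the data

The following reconstruction is essentially that of Ref. [8]. Let $\Gamma$ be the diagonal matrix of escape rates along observed links. For $I=(a'a)$ and $J=(bb')$, one has [6,7]

$$\psi_{I\to J}(t)=[e^{t(L-\Gamma)}]_{ab}\,k_{bb'} .$$

At $t=0$, this gives the observed rates and shows which end points coincide. The data therefore fix the block of $(s-L+\Gamma)^{-1}$ on $B$.

By the Schur complement formula, adding a matrix supported on $B\times B$ to $s-L+\Gamma$ adds the same matrix to the inverse of this block. Hence the blocks on $B$ of $P_t=e^{tL}$ and of the full propagator are known. Their long-time limits give $\pi_b$ and $p_b$. The Taylor coefficients of $P_t(a,b)$ give $\mu^{(m)}_{ab}$, and the first nonzero one has order $d(a,b)$. The hidden subnetwork is connected exactly if all these distances are finite.

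### 2. Splitting of the entropy production

Stationarity of $p$ allows us to replace $k_{ij}/k_{ji}$ in Eq. (1) by $\pi_ik_{ij}/\pi_jk_{ji}$. Equation (3) follows because $L$ and $\tilde L$ have equal escape rates. For $\rho_i=p_i/\pi_i$, stationarity reads

$$\tilde L\rho=\sum_{b\in B}q_be_b . \tag{A1}$$

By the maximum principle, $\rho$ lies between its extreme values on $B$.

### 3. Estimates

For every real $\theta$,

$$h(u,v)=h(u,e^\theta v)+u\theta+v(1-e^\theta),\qquad h(u,v)\ge(\sqrt u-\sqrt v)^2\ge\frac{(u-v)^2}{2(u+v)} . \tag{A2}$$

Next, $(\tilde Lf^2)_i=2f_i(\tilde Lf)_i+\sum_{j\ne i}\tilde L_{ij}(f_j-f_i)^2$. The last term is nonnegative and has mean $-2\langle f,\tilde Lf\rangle$. Thus

$$|\langle f^2,Lg\rangle|\le4\|g\|_\infty\|f\|\,\|\tilde Lf\| . \tag{A3}$$

Finally, set $\theta_{xy}=\ln(K_{xy}/\tilde K_{xy})$ on hidden links of the model and $\theta_{xy}=0$ otherwise. These antisymmetric forces sum to the affinity along any hidden cycle. The stationary current of $K$ is conserved, so each link with $\theta_{xy}>0$ lies on a cycle along which all forces are positive. Hence $\mathcal A/N\le\max|\theta_{xy}|\le\mathcal A$. For $\mathcal A\le1$, it follows that

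$$K-\tilde K=O(\mathcal A),\qquad \mathcal A^2/C\le\bar\Delta\le C\mathcal A^2 . \tag{A4}$$

## Appendix B: Forcing

### 1. Representation of indicators

If $x\in R(r)$, then

$$e_x=\sum_{b\in B}\ \sum_{0\le m\le r_b}c_{bm}K^me_b,\qquad c_{bm}=O(1). \tag{B1}$$

This follows by induction along the construction of $R(r)$. If $v\in R(r-1)$ adds its neighbor $x$, solve $Ke_v=\sum_uK_{uv}e_u$ for $e_x$. The same argument applies to $\tilde K$.

In a separated model, Eq. (6) bounds the entries of $r^{xy}$ by $N-2$. Every function on the model is therefore a combination of the $K^me_b$ with $m\le N-2$, and also of the $\tilde K^me_b$. Moreover, forcing from $B$ without a time limit reaches all states.

### 2. Strips

For $a\le w$, put $r^x_a=\lfloor(x-a)/w\rfloor$, and take the other entries negative. We claim that $\{1,\dots,x\}\subset R(r^x)$. This is clear for $x\le w$. For $x>w$, induction gives $\{1,\dots,x-w\}\subset R(r^x-1)$. The states $z=w+1,\dots,x$ are then reached in turn, since $z$ is the largest neighbor of $z-w$.

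By symmetry, $y$ is reached by the range $r'$ with entries $\lfloor(b-y)/w\rfloor$ for $b>N-w$ and negative entries otherwise. For $x<y$,

$$w(r^x_a+r'_b)\le x-a+b-y<b-a\le w\,\bar d(a,b),$$

so the two ranges are disjoint.

### 3. Reconstruction of the rates

Suppose that $\bar P_t=e^{tK}$ is known on $U\times U$, and that $x\in U$ has a single neighbor $y\notin U$. Differentiation gives $K$ on $U\times U$, and $K_{xy}=-\sum_{v\in U}K_{xv}$. The Kolmogorov equations

$$K_{xy}\bar P_t(y,v)=\partial_t\bar P_t(x,v)-\sum_{u\in U}K_{xu}\bar P_t(u,v),$$

$$\bar P_t(u,y)K_{yx}=\partial_t\bar P_t(u,x)-\sum_{v\in U}\bar P_t(u,v)K_{vx}$$

give first the row $y$, including $K_{yx}$, and then the column $y$. Starting from $U=B$, this determines $K$.

## Appendix C: Networks with bounded rates

Let $\mathcal A\le1$. We may assume that $\eta$ is below a small constant, since Eq. (10) otherwise follows from $\Delta\ge0$ and Eq. (A4). Then $\pi_b$ and $\rho$ are bounded above and away from zero. The matrices $1+L$ and $1+\tilde L$ are stochastic and preserve $\pi$, so they are contractions for $\|\cdot\|$ and $\|\cdot\|_\infty$.

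An *expression* $F$ is a list of coefficients. It is evaluated on $Y\in\{L,\tilde L,K,\tilde K\}$ as

$$F(Y)=c_0\mathbf 1+\sum_{b\in B}\sum_{m=0}^Nc_{bm}Y^me_b .$$

Let $|F|$ be the sum of the absolute coefficients. All expressions below have $|F|=O(1)$. The definition of $\eta$ gives

$$\langle G(\tilde L),F(L)\rangle=\langle G(\tilde K),F(K)\rangle+O(\eta). \tag{C1}$$

Let $\nu$ be the largest of the numbers $\|Z(L)\|$ with $Z(K)=0$ and $\|Z(\tilde L)\|$ with $Z(\tilde K)=0$, over $|Z|\le1$.

### 1. Partition of the unknown network

For interior states $x\ne y$ of the model, let $F^{xy}$ be the expression (B1) for the range $r^{xy}$. Then $F^{xy}(K)=e_x$, and $F^{xy}(L)$ vanishes outside

$$V^{xy}=\{i:\ d(i,b)\le r^{xy}_b\text{ for some }b\in B\}.$$

Equation (6) and $d\ge\bar d$ on $B$ imply $V^{xy}\cap V^{yx}=\emptyset$. The sets $S_x=\bigcap_{y\ne x}V^{xy}\setminus B$ are therefore pairwise disjoint. Let $S_0$ be the set of the remaining interior states of the network.

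Put $\ell(b)=b$ on $B$ and $\ell=x$ on $S_x$, and give $S_0$ any interior label. Define the lift $T\bar f=\bar f\circ\ell$ and the *defects*

$$D(F)=F(L)-TF(K),\qquad\tilde D(F)=F(\tilde L)-TF(\tilde K).$$

Let $\delta$ be the largest norm of a defect of either kind with $|F|\le1$.

For visible $x$, set $F^{xy}(Y)=e_x$. Given $F$, put $\bar f=F(K)$ and, for interior $y$,

$$Z_y=F-\bar f_y\mathbf 1-\sum_{x\ne y}(\bar f_x-\bar f_y)F^{xy}.$$

Then $Z_y(K)=0$. All $F^{xy}(L)$ with $x\ne y$ vanish on $S_y$, so $D(F)=Z_y(L)$ there. On $B$, Eq. (C1) gives $D(F)=O(\eta)$.

For $i\in S_0$, each interior $x$ has a partner $y(x)$ with $i\notin V^{x\,y(x)}$. The expression $\mathbf 1-\sum_be_b-\sum_xF^{x\,y(x)}$ vanishes on $K$, while its evaluation on $L$ equals one at $i$. There are boundedly many such expressions, so $\pi(S_0)\le C\nu^2$. Altogether,

$$D(F)=\sum_{y\ \rm interior}(Te_y)\,Z_y(L)+D_0,\qquad|D_0|\le C(\mathbf 1_{S_0}+\eta). \tag{C2}$$

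The same holds for $\tilde D$, with the same partition. In particular,

$$\delta\le C(\nu+\eta). \tag{C3}$$

We also define $M=LT-TK$ and $\tilde M=\tilde LT-T\tilde K$. Write a bounded $\bar f$ as $F(K)$ according to Appendix B 1, and let $F'$ be $F$ with all exponents raised by one. Then

$$M\bar f=D(F')-LD(F). \tag{C4}$$

Hence $\|M\bar f\|\le C\delta\|\bar f\|_\infty$, and likewise for $\tilde M$.

### 2. Comparison of forward and backward defects

Put $\theta_{ij}=\theta_{\ell(i)\ell(j)}$ and

$$X=\sum_{i\ne j}p_i\,h\big(L_{ij},e^{\theta_{ij}}\tilde L_{ij}\big)\ge0 .$$

Let $\xi_{ij}=L_{ij}-e^{\theta_{ij}}\tilde L_{ij}$ and $\zeta_i=\sum_{j\ne i}|\xi_{ij}|$. The Cauchy–Schwarz inequality, Eq. (A2) and the rate bound give $\|\zeta\|^2\le CX$. From

$$[(L-\tilde L)f]_i=\sum_{j\ne i}\big[(e^{\theta_{ij}}-1)\tilde L_{ij}+\xi_{ij}\big](f_j-f_i), \tag{C5}$$

we obtain

$$\|(L-\tilde L)f\|\le C\big(\mathcal A\|f\|+\sqrt X\,\|f\|_\infty\big). \tag{C6}$$

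Equation (C5) holds in the model with $\xi=0$. For bounded $\bar f$, define $g^x(y)=(e^{\theta_{xy}}-1)(\bar f_y-\bar f_x)$, which is $O(\mathcal A)$ and vanishes at $y=x$. Subtracting the two versions of Eq. (C5) gives

$$[(M-\tilde M)\bar f]_i=[\tilde Mg^{\ell(i)}]_i+O(\zeta_i),$$

and therefore

$$\|(M-\tilde M)\bar f\|\le C(\mathcal A\delta+\sqrt X). \tag{C7}$$

Let $D_m$ and $\tilde D_m$ be the defects of the monomial $Y^me_b$. Both vanish for $m=0$, and $D_{m+1}=LD_m+MK^me_b$. Thus

$$D_{m+1}-\tilde D_{m+1}=\tilde L(D_m-\tilde D_m)+(L-\tilde L)D_m+(M-\tilde M)K^me_b+\tilde M(K^m-\tilde K^m)e_b .$$

We have $\|D_m\|\le\delta$ and $\|D_m\|_\infty\le C$. Induction with Eqs. (A4), (C6) and (C7) yields

$$\|D(F)-\tilde D(F)\|\le C(\mathcal A\delta+\sqrt X). \tag{C8}$$

### 3. Size of the defects

Let $Z(K)=0$ and $|Z|\le1$. Then $Z(\tilde K)=O(\mathcal A)$, so there is an expression $H$ with $H(\tilde K)=Z(\tilde K)$ and $|H|=O(\mathcal A)$. Put

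$$z=Z(L)=D(Z),\qquad\tilde z=(Z-H)(\tilde L)=\tilde D(Z)-\tilde D(H).$$

Equation (C1) gives $\langle\tilde z,z\rangle=O(\eta)$. With Eq. (C8),

$$\|z\|^2\le\|z-\tilde z\|^2+2\langle\tilde z,z\rangle\le C(\mathcal A^2\delta^2+X+\eta).$$

The argument is symmetric in the two time directions, so the right side also bounds $\nu^2$. Insert this into Eq. (C3) and choose $\mathcal A_*$ small enough to absorb the term $\mathcal A^2\delta^2$. This gives

$$\delta\le C\varepsilon,\qquad\varepsilon^2\equiv X+\eta . \tag{C9}$$

### 4. Absence of first-order effects

Call $f$ *negligible* if $\|f\|=O(\varepsilon)$ and $\langle Te_x,f\rangle=O(\varepsilon^2)$ for all $x$. Multiplication by $Te_y$ preserves this property.

*Defects are negligible.* Let $Z(K)=0$, and choose $G$ with $G(\tilde K)=e_x$. By Eqs. (C1) and (C9),

$$\langle Te_x,Z(L)\rangle=\langle G(\tilde L),Z(L)\rangle-\langle\tilde D(G),D(Z)\rangle=O(\varepsilon^2).$$

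Equation (C2) and $\pi(S_0)=O(\varepsilon^2)$ extend this to every $D(F)$. The same holds for $\tilde D(F)$. Pairing $Te_x=G(\tilde L)-\tilde D(G)$ with $\mathbf 1$ gives

$$\langle\mathbf 1,Te_x\rangle=\bar\pi_x+O(\varepsilon^2). \tag{C10}$$

*For bounded $\bar f$, both $M\bar f$ and $\tilde M\bar f$ are negligible.* This follows from Eq. (C4) and

$$\langle Te_x,LD(F)\rangle=\langle T\tilde Ke_x+\tilde Me_x,D(F)\rangle=O(\varepsilon^2),$$

together with their time-reversed versions.

*The difference $\rho-T\bar\rho$ is negligible.* Choose $G$ as in Appendix B 1 with $G(\tilde K)=\bar\rho$. It suffices to treat the bounded function $f=\rho-G(\tilde L)$. By Eq. (A1),

$$\tilde Lf=\sum_b(q_b-\bar q_b)e_b+Z(\tilde L),\qquad Z=\sum_b\bar q_be_b-G',\qquad Z(\tilde K)=0 .$$

Hence $\|\tilde Lf\|=O(\varepsilon)$. By Eq. (C1), the products $\langle f,\mathbf 1\rangle$, $\langle f,e_b\rangle$ and $\langle f,L^me_b\rangle=\langle\tilde Lf,L^{m-1}e_b\rangle$ for $1\le m\le N$ are all $O(\eta)$. Thus $f_b=O(\eta)$, and $\langle f,F(L)\rangle=O(\eta)$ for every $F$.

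Now take $E$ without constant term such that $E(K)=\mathbf 1$. Then $\mathbf 1=E(L)-D(E)$. Applying Eq. (A3) to the terms of $E$ with $m\ge1$ gives

$$\|f\|^2=\langle f^2,E(L)\rangle-\langle f^2,D(E)\rangle\le C\big(\eta^2+\varepsilon\|f\|\big),$$

so $\|f\|=O(\varepsilon)$. Finally, for $F(K)=e_x$,

$$\langle Te_x,f\rangle=\langle F(L),f\rangle-\langle D(F),f\rangle=O(\varepsilon^2).$$

### 5. Proof of Eqs. (7), (8) and (10)

By Eq. (A2), $\Delta=X+\langle\rho,c\rangle$ with

$$c_i=\sum_{j\ne i}\big[L_{ij}\theta_{ij}+\tilde L_{ij}(1-e^{\theta_{ij}})\big].$$

In the model, the same identity reads $\bar\Delta=\langle\bar\rho,\bar c\rangle$ with $\bar c=O(\mathcal A)$. Since $\theta_{xx}=0$,

$$c-T\bar c=\sum_x(Te_x)\big[M\theta_{x\,\cdot}+\tilde M(1-e^{\theta_{x\,\cdot}})\big].$$

This is $\mathcal A$ times a negligible function. Expanding $\langle\rho,c\rangle$ around $\langle T\bar\rho,T\bar c\rangle$ and using Eq. (C10) gives $\langle\rho,c\rangle=\bar\Delta+O(\mathcal A\varepsilon^2)$. After a further reduction of $\mathcal A_*$,

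$$\Delta\ge\bar\Delta+X-C\mathcal A(X+\eta)\ge\bar\Delta+\tfrac12X-C\mathcal A\eta . \tag{C11}$$

This proves Eq. (10). A compatible network has $\eta=0$, $d=\bar d$ on $B$ and $\sigma_0=\bar\sigma_0$, which gives Eq. (7). Equation (8) follows from $\|Me_y\|^2\le CX\le2C(\sigma-\bar\sigma)$.

### 6. Networks with at most $N$ states

Consider a compatible network, with no restriction on its rates or on $\mathcal A$. Equation (C1) is then exact, and its right side is a bilinear form of rank $N$ in $G$ and $F$. A network with at most $N$ states therefore has exactly $N$, and each of the families $G(\tilde L)$ and $F(L)$ exhausts all functions on it.

It follows that $Z(K)=0$ implies $Z(L)=0$. The construction in part 1 then gives $S_0=\emptyset$ and $D(F)=0$, so $LT=TK$. Since the functions $F(L)=TF(K)$ span $N$ dimensions, $\ell$ is a bijection. This proves the statement of Sec. IV C.

## Appendix D: Networks with arbitrary rates

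Consider a compatible network. We may assume $0<\mathcal A\le1$ and $\Delta\le\bar\Delta$, since Eq. (13) is otherwise trivial. The function $\rho$ is bounded above and away from zero, so

$$\sigma_{\rm h}\equiv\sum_{i\ne j}\pi_ih(L_{ij},\tilde L_{ij})=O(\mathcal A^2).$$

### 1. Scalar products

Let $\tilde P_t=e^{t\tilde L}$ and $W_t(i,j)=\pi_iP_t(i,j)$. By data processing, the relative entropy between $W_t$ and its transpose is at most $t\sigma_{\rm h}$. Pinsker's inequality [17] then gives

$$\langle(P_t-\tilde P_t)e_a,g\rangle=O(\mathcal A\sqrt t)\qquad\text{for }0\le g\le1 .$$

The same estimate holds in the model. The mixed products $\langle\tilde P_te_a,P_{t'}e_b\rangle=\pi_aP_{t+t'}(a,b)$ and all products with $\mathbf 1$ are fixed by the data.

Call $f$ a *superposition* if it is a linear combination or time integral of $\mathbf 1$, $P_te_b$ and $\tilde P_te_b$. Its weight $|f|$ is the total absolute coefficient, with time $t$ weighted by $1+\sqrt t$. Let $\bar f$ be the same superposition in the model. Replacing unmixed products by mixed ones gives

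$$\langle f,g\rangle=\langle\bar f,\bar g\rangle+O(\mathcal A|f||g|). \tag{D1}$$

### 2. Partition of the unknown network

Let $u_{bs}=(s-L)^{-1}e_b$ for $s=1,\dots,2N$. These superpositions have bounded weight and satisfy $0\le u_{bs}\le1$ and $|Lu_{bs}|=|su_{bs}-e_b|\le1$.

The $\bar u_{bs}$ span all functions on the model. Indeed, if $\langle v,(s-K)^{-1}e_b\rangle$ has $N$ zeros in $s$, it vanishes identically, so $v$ is orthogonal to all $K^me_b$. By compactness, there are combinations $\phi_x$ of the $u_{bs}$ with bounded coefficients and $\bar\phi_x=e_x$.

Put $\tau=\mathcal A^{1/(2N+2)}$ and $L_\tau=(P_\tau-1)/\tau$. For interior $x\ne y$, take $F^{xy}$ from Appendix C 1. The superposition $F^{xy}(L_\tau)$ has weight $O(\tau^{-N})$ and model counterpart $e_x+O(\tau)$. Equation (D1) gives $\|\phi_x-F^{xy}(L_\tau)\|=O(\tau)$. Moreover,

$$|F^{xy}(L_\tau)|\le C\sum_a\sum_{0\le m\le r^{xy}_a}\tau^{-r^{xy}_a}P_{m\tau}e_a,\qquad\langle P_{m\tau}e_a,P_{n\tau}e_b\rangle=O\big(\tau^{\bar d(a,b)}+\mathcal A\big)$$

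for $m,n\le N$. Together with Eq. (6), these estimates yield

$$\langle|\phi_x|,|\phi_y|\rangle=O(\tau)\qquad(x\ne y). \tag{D2}$$

This also holds if $x=b$ is visible, because $\|\phi_b-e_b\|^2=O(\mathcal A)$ and $\phi_y(b)=0$.

Let $\ell(i)$ be an index that maximizes $|\phi_x(i)|$, and let $T$ be the corresponding lift. For $y\ne\ell(i)$, we have $\phi_y(i)^2\le|\phi_y(i)\phi_{\ell(i)}(i)|$. Equation (D1) also gives $\|\sum_x\phi_x-\mathbf 1\|^2=O(\mathcal A)$. With Eq. (D2), it follows that $\|\phi_x-Te_x\|^2=O(\tau)$.

For a superposition $f$ of bounded weight, $f-\sum_x\bar f_x\phi_x$ has a vanishing model counterpart. Hence, by Eq. (D1),

$$\|f-T\bar f\|=O(\sqrt\tau). \tag{D3}$$

Applying Eq. (D1) to $\langle\phi_x,P_t\phi_y\rangle$ gives, for $x\ne y$ and $t\le1$,

$$\langle Te_x,P_tTe_y\rangle=t\bar\pi_xK_{xy}+O(t^2+\sqrt\tau). \tag{D4}$$

Equation (D3) also holds for $\rho$. To see this, take a combination $g$ of the $(s-\tilde L)^{-1}e_b$ with bounded coefficients and $\bar g=\bar\rho$. The bounded function $f=\rho-g$ vanishes on $B$. Equations (A1) and (D1) give $\|\tilde Lf\|^2=O(\mathcal A)$. Using $su_{bs}=e_b+Lu_{bs}$ and Eq. (A3),

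$$\|f\|^2=\sum_x\langle f^2,\phi_x\rangle+O(\sqrt{\mathcal A}\,\|f\|)=O(\sqrt{\mathcal A}\,\|f\|).$$

Thus $\|\rho-g\|=O(\sqrt{\mathcal A})$, and Eq. (D3) applies to $g$.

### 3. An observable test current

We claim that every antisymmetric function on the hidden links of the model has the form

$$\bar\Theta(x,y)=\sum_{a,b,s}c_{abs}\big[\bar u_{as}(x)\bar u_{bs}(y)-\bar u_{as}(y)\bar u_{bs}(x)\big]+\varphi_y-\varphi_x . \tag{D5}$$

Let $J$ be an antisymmetric matrix that is supported on these links and orthogonal to all such functions in the Euclidean product. We must show $J=0$. Orthogonality gives $J\mathbf 1=0$ and

$$e_a^\top(s-K^\top)^{-1}J(s-K)^{-1}e_b=0$$

for $s=1,\dots,2N$. The numerator of this rational function has degree at most $2N-2$, so the identity holds for all $s$.

Consider the smallest subspace that contains the pairs $(0,e_b)$ and is invariant under $(v,u)\mapsto(K^\top v+Ju,Ku)$. By the last identity, all its first components vanish on $B$. Its second components exhaust all functions. If it contains $(v,0)$, then $v^\top K^me_a=0$ for all $m$ and $a$, so $v=0$. The subspace is therefore a graph $\{(Su,u)\}$. Invariance gives

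$$J=SK-K^\top S,$$

and the rows and columns of $S$ indexed by $B$ vanish.

Suppose that the rows and columns indexed by a set $U$ vanish off the diagonal, and that $x\in U$ has a single neighbor $y\notin U$. For $z\notin U\cup\{y\}$,

$$0=J_{zx}=S_{zy}K_{yx},\qquad0=J_{xz}=-K_{yx}S_{yz}.$$

So $y$ can be added to $U$. By forcing, $S$ is diagonal. Now $J\mathbf 1=0$ gives $K^\top S\mathbf 1=0$, so the diagonal is a multiple of $\bar\pi$. It vanishes on $B$, hence $S=0$ and $J=0$. This proves the claim.

We choose $\bar\Theta(x,y)=(\bar\rho_x+\bar\rho_y)\theta_{xy}$ on hidden links. By compactness, $c_{abs}$ and $\varphi$ can be taken to be $O(\mathcal A)$. Equation (D5) extends $\bar\Theta$ to all pairs of model states. With $u_{bs}$ and $T\varphi$ in place of $\bar u_{bs}$ and $\varphi$, it defines $\Theta(i,j)$ on the network.

The antisymmetric form $\omega(f,g)=\langle f,(L-\tilde L)g\rangle$ satisfies

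$$\omega(u_{as},u_{bs})=\pi_au_{bs}(a)-\pi_bu_{as}(b),$$

which is fixed by the data. The Cauchy–Schwarz inequality and Eq. (A2) give

$$|\omega(f,g)|\le\|f\|_\infty\sqrt{8\sigma_{\rm h}|\langle g,Lg\rangle|}.$$

Furthermore,

$$\langle f,(P_t-\tilde P_t)g\rangle=\int_0^tdt'\,\omega(P_{t'}f,P_{t-t'}g).$$

For $u=u_{bs}$, we have $\|P_tu-u\|_\infty\le t$ and $|\langle P_tu,LP_tu\rangle|\le1$. With $f=u_{as}$ and $g=u_{bs}$, the integrand therefore equals $\omega(f,g)+O(t\mathcal A)$. The terms with $\varphi$ have mean zero by stationarity. Hence

$$\sum_{ij}W_t(i,j)\Theta(i,j)=t\sum_{x\ne y}\bar\pi_xK_{xy}\bar\Theta(x,y)+O(t^2\mathcal A^2). \tag{D6}$$

### 4. Proof of Eq. (13)

For $t\le1$, define

$$\Sigma_t=\sum_{ij}\rho_i\,h\big(W_t(i,j),W_t(j,i)\big).$$

This is the relative entropy between the two-time laws of the dynamics $L$ and $\tilde L$, both started in $p$. It is at most the relative entropy of their path measures,

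$$\int_0^tdt'\sum_{i\ne j}\pi_i(\tilde P_{t'}\rho)_i\,h(L_{ij},\tilde L_{ij}).$$

Equation (A1) gives $\tilde P_{t'}\rho\le(1+Ct)\rho$, so

$$\Sigma_t\le t(1+Ct)\Delta . \tag{D7}$$

For a lower bound, apply Eq. (A2) with the antisymmetric function $\vartheta_{ij}=\Theta(i,j)/(\rho_i+\rho_j)$. After exchanging $i$ and $j$ in one term,

$$\Sigma_t\ge\sum_{ij}W_t(i,j)\big[\Theta(i,j)-Q(i,j)\big],\qquad Q(i,j)=\rho_j\big(e^{-\vartheta_{ij}}-1+\vartheta_{ij}\big).$$

On the hidden links of the model, $\bar\vartheta=\theta$. The corresponding relation for its generator is therefore an equality,

$$\bar\Delta=\sum_{x\ne y}\bar\pi_xK_{xy}\big[\bar\Theta(x,y)-\bar Q(x,y)\big].$$

The function $Q$ is $O(\mathcal A^2)$. Its Lipschitz constant with respect to the values of $u_{bs}$ and $\rho$ at $i$ and $j$ is also $O(\mathcal A^2)$. Both marginals of $W_t$ equal $\pi$. By Eq. (D3), replacing $Q(i,j)$ by $\bar Q(\ell(i),\ell(j))$ thus changes its mean by $O(\mathcal A^2\sqrt\tau)$. Since $\bar Q(x,x)=0$, Eqs. (D4) and (D6) give

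$$\Sigma_t\ge t\bar\Delta-C\mathcal A^2(t^2+\sqrt\tau). \tag{D8}$$

Choose $t=\tau^{1/4}=\mathcal A^\gamma$. Equations (D7), (D8) and (A4) yield $\Delta\ge(1-C\mathcal A^\gamma)\bar\Delta$, which is Eq. (13).
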